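\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,cases,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gR}{\mathfrak R}
\newcommand{\gc}{\mathfrak c}
\newcommand{\bR}{\overline R}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Global exponential stability of a gas-liquid problem]{Global exponential stability with the optimal rate for a spherical gas bubble immersed in an incompressible liquid}
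\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spherical bubble of heat-conducting ideal gas with spatially uniform pressure, enclosed in an incompressible liquid. Its equilibrium is known to attract nearby solutions exponentially, by work of Hao, Luo and Yang for a finite liquid volume and of Lai and Weinstein for an infinite one. We remove the smallness assumption. Every spherically symmetric initial state whose density is bounded above and away from zero generates a unique global solution. This solution is classical for positive times and converges to the equilibrium at the exact rate of the linearized problem. The result holds for every gas mass and liquid volume, with or without viscosity, and it answers a question of Lai and Weinstein. We show that the rate cannot be improved, compute its limit for thin liquid shells, and prove that no decay estimate can depend on the initial energy alone.
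\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider an ideal gas of mass $M$ in a domain $\Omega_g(t)\subset\mathbb R^3$, surrounded by a liquid of volume $V$ in $\Omega_l(t)$. The liquid has constant density $\rho_l$ and constant temperature $T_c$, and its velocity and pressure satisfy
\begin{equation}\label{liquid}
\rho_l(\partial_t\vv_l+\vv_l\cdot\nabla\vv_l)+\nabla p_l=\mu_l\Delta\vv_l,\qquad \Div\vv_l=0\qquad\text{in }\Omega_l(t).
\end{equation}
In the approximation of \cite{Pr,BV}, the gas pressure $p=p(t)$ is uniform in space. The density, velocity, temperature and entropy of the gas then satisfy, in $\Omega_g(t)$,
\begin{equation}\label{gas}
\begin{gathered}
\partial_t\rho+\Div(\rho\vv_g)=0,\qquad \rho T_g(\partial_t+\vv_g\cdot\nabla)\mathfrak s=\kappa\Delta T_g,\\
p=\gR\rho T_g,\qquad \mathfrak s=\gc\log(p/\rho^\gamma),
\end{gathered}
\end{equation}
where $\kappa,\gc,\gR>0$ and $\gamma=1+\gR/\gc$. Let $\Omega(t)=\overline{\Omega_g(t)}\cup\Omega_l(t)$. The surfaces $\partial\Omega_g(t)$ and $\partial\Omega(t)$, with outer normal $\nn$, move with the normal velocity of the adjacent fluids. With $\mathbf D$ the symmetric part of $\nabla\vv_l$, the remaining boundary conditions are
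\begin{equation}\label{bc}
\begin{aligned}
(p-p_l)\nn+2\mu_l\mathbf D\nn&=\sigma(\Div_S\nn)\nn,\quad T_g=T_c&&\text{on }\partial\Omega_g(t),\\
(p_\infty-p_l)\nn+2\mu_l\mathbf D\nn&=-\bar\sigma(\Div_S\nn)\nn&&\text{on }\partial\Omega(t).
\end{aligned}
\end{equation}
Throughout, the constants satisfy
\[
M>0,\qquad 0<V\le\infty,\qquad \sigma>0,\qquad \bar\sigma,\ \mu_l,\ p_\infty\ge0.
\]
If $V=\infty$, there is no outer surface, the liquid is at rest at infinity, and $p_\infty$ is the pressure there. The energy of the system is
\begin{equation}\label{E}
E=\int_{\Omega_g}\rho(\gc T_g-T_c\mathfrak s)\,dx+\frac{\rho_l}2\int_{\Omega_l}|\vv_l|^2dx+\sigma|\partial\Omega_g|+\bar\sigma|\partial\Omega|+p_\infty|\Omega_g|,
\end{equation}
where the term containing $\bar\sigma$ is omitted if $V=\infty$.

\subsection*{The spherically symmetric problem}
Let $R(t)$ be the bubble radius and $\bR=(R^3+3V/4\pi)^{1/3}$ the outer radius, with $1/\bR=0$ if $V=\infty$. Put
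\[
P(R)=p_\infty+\frac{2\sigma}R+\frac{2\bar\sigma}{\bR}.
\]
Under spherical symmetry, \eqref{liquid}--\eqref{bc} reduces to the following system (see \cite[Proposition 2.1]{HLY} and \cite[Section 5]{LW1}):
\begin{subnumcases}{\label{S}}
\partial_t\rho=\frac{\kappa}{\gamma\gc}\Delta\log\rho+\frac{\dot p}{\gamma p}\Big(\frac r3\partial_r\rho+\rho\Big),\qquad r\le R(t),\label{Sa}\\
\dot R=-\frac\kappa{\gamma\gc}\frac{\partial_r\rho(R,t)}{\rho(R,t)^2}-\frac{\dot p}{3\gamma p}R,\label{Sb}\\
p=\gR T_c\,\rho(R,t),\label{Sc}\\
p=P(R)+4\mu_l\Big(1-\frac{R^3}{\bR^3}\Big)\frac{\dot R}R+\rho_l\Big[\Big(R-\frac{R^2}{\bR}\Big)\ddot R+\Big(\frac32-\frac{2R}{\bR}+\frac{R^4}{2\bR^4}\Big)\dot R^2\Big].\label{Sd}
\end{subnumcases}
The problem of \cite{HLY} is the case $V<\infty$, $p_\infty=0$, and that of \cite{LW1} is the case $V=\infty$. The function $R^3P(R)$ increases strictly from $0$ to $\infty$. Hence there is exactly one equilibrium of mass $M$, given by
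\[
\tfrac{4\pi}3R_\dagger^3P(R_\dagger)=\gR T_cM,\qquad p_\dagger=P(R_\dagger)=\gR T_c\rho_\dagger.
\]
We denote its energy by $E_\dagger$.

We call $(\rho_0,p_0,R_0,\dot R_0)$ \emph{admissible} if $\rho_0$ is a radial measurable function on $B_{R_0}$ with integral $M$ and, for some $K<\infty$,
\begin{equation}\label{K}
K^{-1}\le\rho_0,\ p_0,\ R_0\le K,\qquad|\dot R_0|\le K.
\end{equation}
For continuous $\rho_0$ the natural choice is $p_0=\gR T_c\rho_0(R_0)$, but we do not require it. The energy of the datum is denoted by $E_0$.

Let $B$ be the unit ball and $\tilde\rho(y,t)=\rho(R(t)|y|,t)$. A \emph{solution} on $[0,t_*)$ is a triple of positive functions with
\[
\tilde\rho\in C^{2,1}(\overline B\times(0,t_*))\cap C([0,t_*);L^2(B)),\quad p\in C[0,t_*),\quad R\in C^1[0,t_*)\cap C^2(0,t_*),
\]
which attains the data, satisfies \eqref{S} for $t>0$, and has $\log\rho$ bounded for $t$ in each compact subinterval of $[0,t_*)$.

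\subsection*{Main results}
The decay rate is determined by an explicit function. Set
\begin{gather*}
\chi=\frac{\kappa}{\gamma\gc\rho_\dagger R_\dagger^2},\qquad I_\dagger=\frac{\rho_lR_\dagger^2}{3p_\dagger}\Big(1-\frac{R_\dagger}{\bR_\dagger}\Big),\\
\nu_\dagger=\frac{4\mu_l}{3p_\dagger}\Big(1-\frac{R_\dagger^3}{\bR_\dagger^3}\Big),\qquad k=1+\frac{R_\dagger P'(R_\dagger)}{3p_\dagger}\in\Big[\frac23,1\Big),
\end{gather*}
and define the meromorphic functions
\begin{equation}\label{F}
\begin{aligned}
G(w)&=1+3(\gamma-1)\frac{\sqrt w\coth\sqrt w-1}{w}=1+\sum_{j\ge1}\frac{6(\gamma-1)}{w+\pi^2j^2},\\
F(\lambda)&=I_\dagger\lambda^2+\nu_\dagger\lambda+k-1+\frac{\gamma}{G(\lambda/\chi)}.
\end{aligned}
\end{equation}

\begin{theorem}\label{t-spec}
All zeros of $F$ have negative real part and multiplicity at most three, and at most two of them are not real. Define
\[
\beta=-\max\{\Re\lambda:F(\lambda)=0\},
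\]
and let $m\in\{1,2,3\}$ be the largest multiplicity of a zero with $\Re\lambda=-\beta$. Then $0<\beta<4\pi^2\chi$.

If $p_\infty=0$ and the parameters other than $V$ are fixed, then $m=1$ for all small $V$, and
\begin{equation}\label{thin}
\lim_{V\to0}\beta=\zeta_*\,\frac{\kappa}{\gamma\gc}\sqrt{\frac{2\pi\gR T_c}{3(\sigma+\bar\sigma)M}},
\end{equation}
where $\zeta_*$ is the unique root of $G(-\zeta_*)=3\gamma$ in $(0,\pi^2)$.
\end{theorem}

Our main result requires no smallness, regularity or compatibility of the data.

\begin{theorem}\label{t-main}
Let $\alpha\in(0,1/2)$ and $K<\infty$. There is a constant $C$, depending only on $K$, $\alpha$ and the physical parameters (including $M$ and $V$), such that the following holds.
\begin{enumerate}[(i)]
\item For every admissible datum satisfying \eqref{K}, problem \eqref{S} has a unique solution on $[0,\infty)$. For all $t\ge0$,
\begin{equation}\label{bounds}
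C^{-1}\le\rho,\ p,\ R\le C,\qquad|\dot R|\le C.
\end{equation}
\item For all $t\ge1$,
\begin{multline}\label{decay}
\norm{\rho(R(t)|y|,t)-\rho_\dagger}_{C^{2+2\alpha}_y(\overline B)}+|R-R_\dagger|+|\dot R|+|\ddot R|+|\dddot R|\\
\le C\,(E_0-E_\dagger)^{1/2}\,t^{m-1}e^{-\beta t}.
\end{multline}
\item The rate is optimal. If $(\rho_0,p_0,R_0)=(\rho_\dagger,p_\dagger,R_\dagger)$ and $\dot R_0\ne0$ is small enough, then
\[
\limsup_{t\to\infty}\ t^{1-m}e^{\beta t}\,|R(t)-R_\dagger|>0.
\]
\end{enumerate}
\end{theorem}

One might hope that the constant in \eqref{decay} depends only on $E_0$. This is false, even for small energies.

\begin{theorem}\label{t-slow}
For every $e>0$ and every $t_1>0$,
\[
\sup\{E(t_1)-E_\dagger:\ \text{admissible data with }E_0-E_\dagger\le e\}=e.
\]
The same holds if the data are required to satisfy $R_0=R_\dagger$, $\dot R_0=0$, $p_\dagger/2\le p_0\le p_\dagger$ and $\rho_0\ge\rho_\dagger/2$. In particular, $C$ in \eqref{decay} must depend on the upper bound for $\rho_0$.
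\end{theorem}

\begin{remark}
Theorem \ref{t-main} fails as stated without spherical symmetry. For $V<\infty$, a slight displacement of the equilibrium bubble inside the drop gives another steady state of \eqref{liquid}--\eqref{bc} with the same $M$ and $V$. We do not treat the evolution of nonspherical interfaces, nor data with unbounded density. Propositions \ref{p-min} and \ref{p-stir} give what our method yields without symmetry.
\end{remark}

\subsection*{Background and history}
For an unbounded liquid, the model goes back to Prosperetti \cite{Pr}, who studied its linearization. Biro and Vel\'azquez \cite{BV} proved local well-posedness, the energy dissipation law, and Lyapunov stability of the equilibrium. Lai and Weinstein \cite{LW1} proved exponential stability under small perturbations by a center manifold argument. In \cite{LW2} they obtained lower bounds for the rate and constructed periodic solutions under weak forcing. Their paper \cite{LW3} treats nonspherical perturbations, mainly at the linear level. For bubbles in a compressible liquid, see \cite{ZZ}.

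The closest work to ours is that of Hao, Luo and Yang \cite{HLY} on bounded liquids. Their main theorem \cite[Theorem 1.4]{HLY} gives exponential convergence, at some positive rate, for data that are close to equilibrium in $C^{2+2\alpha}$. For small $V$ they place the spectral gap between $\Theta_0\pi^2\chi$ and $\pi^2\chi$ for some $\Theta_0\in(0,1)$. The function $F$ is not new: their characteristic function is $\mathbb M(\lambda)=4\pi\rho_\dagger(\gamma R_\dagger)^{-1}G(\lambda/\chi)F(\lambda)$, and its analogue for $V=\infty$ appears in \cite{LW1,LW2}.

To our knowledge, all earlier global results for \eqref{S} assume small data. Lai and Weinstein ask in \cite[Section 1.3]{LW2} whether the equilibrium attracts arbitrarily large spherically symmetric perturbations, and whether large data or strong forcing can produce a singularity in finite time. In \cite[Section 1.3]{LW1} they ask whether the equilibrium is a global minimizer of the energy. Theorem \ref{t-main} and Propositions \ref{p-min} and \ref{p-force} answer these questions.

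\subsection*{Novelties and structure of the paper}
The proofs rest on four observations.
\begin{enumerate}[(i)]
\item The energy is exactly a sum of nonnegative terms. It bounds the radius and the pressure from both sides, whatever the size of the data.
\item In mass coordinates, the potential temperature solves a diffusion equation with no source, and its boundary value depends only on the pressure. The energy bound therefore becomes a pointwise bound.
\item Two correction terms turn the energy into a strict Lyapunov functional, even when $\mu_l=0$. No center manifold is needed.
\item A barrier controls the boundary heat flux, which is the only nonlocal term containing a derivative of the temperature. This gives a smoothing estimate that is linear in the distance to equilibrium.
\end{enumerate}
Several of the tools are classical. Mass coordinates, together with Jensen's inequality for the entropy, are standard in one-dimensional gas dynamics \cite{KS}. Adding cross terms to an energy is the method of hypocoercivity \cite{Vi}. Our uniqueness proof is an $L^1$-contraction argument of the kind used for doubly nonlinear equations \cite{Ot}. The counting of zeros by interlacing is familiar from equations with memory \cite{EI}.

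Section \ref{s-mass} introduces mass coordinates. Section \ref{s-energy} proves the uniform bounds and the exponential decay of the energy. Theorems \ref{t-main} and \ref{t-slow} are proved in Section \ref{s-stab}. Appendix \ref{a-par} states the parabolic theory that we use, and Appendix \ref{a-spec} contains the spectral analysis and the proof of Theorem \ref{t-spec}. Unless stated otherwise, the positive constants $c,C$ depend only on $K$ and the physical parameters.

\section{Spherically symmetric solutions in mass coordinates}\label{s-mass}

For $z\in\overline B$ we write $s=|z|$. For a function $w$ on $B$ we set
\[
[w]=\frac1{|B|}\int_Bw\,dz,\qquad \av w(z)=3\int_0^1w(\tau z)\tau^2\,d\tau.
\]
The operator $\av\cdot$ is an average of dilations, so it is bounded on $L^\infty$, on $C^j(\overline B)$ and on the H\"older spaces. For radial $w$ we have $\partial_s(s^3\av w)=3s^2w$ and $\av w|_{s=1}=[w]$.

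Given a solution of \eqref{S}, put
\[
v=\frac\kappa{\gamma\gc}\partial_r\frac1\rho-\frac{r\dot p}{3\gamma p}.
\]
Then \eqref{Sa} is the continuity equation for the radial velocity $v$, and \eqref{Sb} says that $\dot R=v(R,t)$. Thus the mass is conserved, and we may define $r(s,t)$ by $\int_{B_r}\rho\,dx=Ms^3$. The relative volume, pressure and temperature are
\[
X=\frac{R^3}{R_\dagger^3},\qquad \Pi=\frac p{p_\dagger},\qquad T(z,t)=\frac{T_g}{T_c}=\frac{\Pi\rho_\dagger}{\rho(r(s,t),t)}.
\]
We also use the potential temperature $\theta$ and its integrals:
\[
b=\Pi^{-(\gamma-1)/\gamma},\qquad\theta=bT,\qquad\Theta=[\theta],\qquad W=s^3\av\theta.
\]
Since $\rho r^2\,dr=\rho_\dagger R_\dagger^3s^2\,ds$, we have $(r/R_\dagger)^3=s^3\av T/\Pi=\Pi^{-1/\gamma}W$. At $s=1$ this gives
\begin{equation}\label{alg}
\Pi=\frac{[T]}X=\Big(\frac\Theta X\Big)^\gamma,\qquad b=\Big(\frac X\Theta\Big)^{\gamma-1}.
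\end{equation}
Finally, with $R=R_\dagger X^{1/3}$, define
\[
I(X)=\frac{\rho_lR^2}{3p_\dagger X}\Big(1-\frac R{\bR}\Big),\qquad \nu(X)=\frac{4\mu_l}{3p_\dagger X}\Big(1-\frac{R^3}{\bR^3}\Big),\qquad \cP(X)=\frac{P(R)}{p_\dagger}.
\]
These functions are smooth on $(0,\infty)$, with $I>0$ and $\nu\ge0$, and their values at $X=1$ are $I_\dagger$, $\nu_\dagger$ and $1$. The inequality $-P\le RP'<0$ gives
\begin{equation}\label{mono}
(X\cP)'\ge\tfrac23\cP>0,\qquad (X\cP)'(1)=k.
\end{equation}

\begin{proposition}\label{p-mass}
Problem \eqref{S} with mass $M$ is equivalent to
\begin{subnumcases}{\label{L}}
\partial_tT=\Div(a\nabla T)+fT\quad\text{in }B,\qquad T=1\quad\text{on }\partial B,\label{La}\\
I(X)\ddot X+\tfrac12I'(X)\dot X^2+\nu(X)\dot X+\cP(X)=[T]/X,\label{Lb}
\end{subnumcases}
for radial $T$, where
\begin{equation}\label{af}
a=\chi\Big(\frac X{[T]}\Big)^{1/3}\frac{\av T^{4/3}}T,\qquad f=(\gamma-1)\Big(3\chi X^{1/3}\partial_sT(1,t)-\frac{\dot X}X\Big).
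\end{equation}
Moreover, every solution satisfies
\begin{gather}
\partial_t\theta=\Div(a\nabla\theta)\quad\text{in }B,\qquad\theta=b\quad\text{on }\partial B,\label{theta}\\
s^2\partial_t\big(W^{-1/3}\big)=-d(t)\,\partial_s\log\theta,\qquad d=\chi(X/\Theta)^{1/3}.\label{Weq}
\end{gather}
\end{proposition}

\begin{proof}
Equations \eqref{Sa} and \eqref{Sb} hold if and only if the mass is constant and $\partial_tr=v(r,t)$. We have $W=\Pi^{1/\gamma}(r/R_\dagger)^3$ and $\theta=\Pi^{1/\gamma}\rho_\dagger/\rho$, so the identity $\partial_tr=v$ reads
\[
\partial_tW=\frac{3\kappa r^2}{\gamma\gc\rho_\dagger R_\dagger^3}\partial_r\theta
=3\chi\frac{r^4}{R_\dagger^4}\frac{\rho}{\rho_\dagger}\frac{\partial_s\theta}{s^2}
=3d\,s^{-2}W^{4/3}\partial_s\log\theta=3s^2a\,\partial_s\theta.
\]
This is \eqref{Weq}. Differentiating in $s$ gives the equation in \eqref{theta}, and integrating from $s=0$ reverses this step. Condition \eqref{Sc} says that $T=1$, or $\theta=b$, on $\partial B$.

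Next, \eqref{theta} is the equation $\partial_tT=\Div(a\nabla T)+\tilde fT$ with $\tilde f=-\dot b/b$. For any $\tilde f(t)$, averaging this equation over $B$ and using $a|_{s=1}=\chi X^{1/3}[T]$ and \eqref{alg} gives
\[
-\frac\gamma{\gamma-1}\frac{\dot b}b=\frac{\dot\Pi}\Pi=\frac f{\gamma-1}+\tilde f.
\]
Thus $\tilde f=-\dot b/b$ if and only if $\tilde f=f$, so \eqref{theta} and \eqref{La} are equivalent. Substituting $R=R_\dagger X^{1/3}$ in \eqref{Sd} and dividing by $p_\dagger$ gives \eqref{Lb}.

It remains to compare the solution classes. The variables $y$ and $z$ are related by
\begin{equation}\label{change}
z=y\Big(\frac{\av{\tilde\rho}(y)}{[\tilde\rho]}\Big)^{1/3},\qquad y=z\Big(\frac{\av T(z)}{[T]}\Big)^{1/3},\qquad\tilde\rho(y)=\frac{\rho_\dagger\Pi}{T(z)}.
\end{equation}
These are mutually inverse bi-Lipschitz maps of $\overline B$, with constants controlled by the upper and lower bounds of $\tilde\rho$ or $T$. They inherit the $C^{2,1}$ or $C^{2+2\alpha}$ regularity of $\tilde\rho$ and $T$. They are also continuous in $t$, in the supremum norm, when $\tilde\rho$ or $T$ is continuous in $L^2$. Hence solutions of \eqref{S} correspond to solutions of \eqref{L} for which $T$ and $X$ have the properties required of $\tilde\rho$ and $R$.
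\end{proof}

Admissible data correspond to triples $(T_0,X_0,\dot X_0)$ with $T_0$ radial and $\log T_0$ bounded. Condition \eqref{K} is equivalent to a bound on $\log T_0$, $\log X_0$ and $\dot X_0$. From now on we write
\[
U=(u,\xi,\eta)=(T-1,\,X-1,\,\dot X),\qquad\norm U^2=\norm u_{L^2(B)}^2+|\xi|^2+|\eta|^2.
\]

\section{Energy dissipation and global minimizers of the energy functional}\label{s-energy}

\subsection{Equilibria as global minimizers}
Let
\[
h(w)=w-1-\log w,\qquad \Phi(X)=\int_1^X\frac{w\cP(w)-1}w\,dw.
\]
By \eqref{mono}, $\Phi$ is positive for $X\ne1$, vanishes quadratically at $X=1$, and tends to infinity as $X\to0$ or $X\to\infty$. The function $h$ has the same properties.

\begin{proposition}\label{p-min}
For a spherically symmetric state, $H=(E-E_\dagger)/(\gR T_cM)$ satisfies
\begin{align}
H&=\frac{h([T])+\gamma\,[h(T/[T])]}{\gamma-1}+\Phi(X)+\frac12I(X)\dot X^2\label{H1}\\
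&=\frac{\Theta^\gamma X^{1-\gamma}-1-\gamma[\log\theta]}{\gamma-1}+\int_1^X\cP(w)\,dw+\frac12I(X)\dot X^2.\label{H2}
\end{align}
Moreover, $E\ge E_\dagger$ for every state with smooth boundaries, gas mass $M$ and liquid volume $V$, whether or not it is symmetric.
\end{proposition}

\begin{proof}
For a general state, let $X=|\Omega_g|/|B_{R_\dagger}|$ and $T=T_g/T_c$, and let $[\cdot]$ be the average with respect to $\rho\,dx/M$. For radial states this agrees with the notation above. The gas law gives $[T]=\Pi X$ and $\mathfrak s-\mathfrak s_\dagger=\gc(\gamma\log T-(\gamma-1)\log\Pi)$. The first integral in \eqref{E} therefore differs from its equilibrium value by
\[
\gc T_cM\big\{h([T])+\gamma(\log[T]-[\log T])-(\gamma-1)\log X\big\}.
\]
Here $\log[T]-[\log T]=[h(T/[T])]$ and $\gc=\gR/(\gamma-1)$.

For balls, the derivative of the last three terms of \eqref{E} with respect to $|\Omega_g|$ is $P(R)$. These terms thus differ from their equilibrium value by $\gR T_cM\int_1^X\cP$. The kinetic energy of the radial flow is $2\pi\rho_lR^3(1-R/\bR)\dot R^2=\frac12\gR T_cM\,I\dot X^2$. This proves \eqref{H1}, and \eqref{H2} follows from \eqref{alg}.

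For other shapes with the same volumes, the isoperimetric inequality shows that the surface terms can only increase. The kinetic energy is nonnegative, so $E\ge E_\dagger$.
\end{proof}

\subsection{Energy dissipation and uniform bounds}
The dissipation law below is that of \cite{BV} and \cite[Proposition 3.1]{HLY}, written in our variables.

\begin{proposition}\label{p-bounds}
Every solution on $[0,t_*)$ satisfies
\begin{equation}\label{diss}
\dot H=-\frac\gamma{\gamma-1}\big[a|\nabla\log\theta|^2\big]-\nu(X)\dot X^2.
\end{equation}
The quantities $\log X$, $\dot X$, $\log[T]$, $\log\Theta$ and $\log b$ are bounded in terms of an upper bound for $H(0)$ alone, and
\begin{equation}\label{max}
\min\{\inf\theta(\cdot,0),\inf b\}\le\theta\le\max\{\sup\theta(\cdot,0),\sup b\}.
\end{equation}
Consequently, under \eqref{K}, the bounds \eqref{bounds} hold on $[0,t_*)$, and
\begin{equation}\label{equiv}
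c\le T,\ a\le C,\qquad c\norm U^2\le H\le C\norm U^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $\theta=b$ is constant on $\partial B$, equation \eqref{theta} gives, for $\phi\in C^2(0,\infty)$,
\begin{equation}\label{phi}
\frac d{dt}[\phi(\theta)]=\phi'(b)\dot\Theta-\big[a\phi''(\theta)|\nabla\theta|^2\big].
\end{equation}
By \eqref{alg} and \eqref{Lb},
\[
\frac d{dt}\big(\Theta^\gamma X^{1-\gamma}\big)=\frac{\gamma\dot\Theta}b-(\gamma-1)\Pi\dot X,\qquad
\frac d{dt}\Big(\int_1^X\cP+\frac12I\dot X^2\Big)=\Pi\dot X-\nu\dot X^2.
\]
Inserting these identities, and \eqref{phi} with $\phi=\log$, into \eqref{H2} gives \eqref{diss}.

The function $H$ is continuous at $t=0$, so $H(t)\le H(0)$. Each term in \eqref{H1} is nonnegative. This bounds $\log[T]$ and $\log X$, then $\dot X$, and then $\log\Theta$ and $\log b$ by \eqref{alg}.

Let $L$ be the right side of \eqref{max}, and take $\phi=(\theta-L)_+^3$ in \eqref{phi}. Then $[\phi(\theta)]$ is nonincreasing and vanishes at $t=0$, so $\theta\le L$. The lower bound is proved in the same way. Finally, $h$ and $\Phi$ are comparable to $(w-1)^2$ on compact subsets of $(0,\infty)$, which gives \eqref{equiv}.
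\end{proof}

\subsection{Exponential decay of the energy}

\begin{proposition}\label{p-exp}
There is $\omega>0$, depending only on $K$ and the physical parameters, such that every solution satisfies $H(t)\le CH(0)e^{-2\omega t}$.
\end{proposition}

\begin{proof}
Let $D=\norm{\nabla T}_{L^2}$. Then $\dot H\le-cD^2$. Poincar\'e's inequality gives $\norm u_{L^2}\le CD$, and hence $H\le C(D^2+\xi^2+\eta^2)$. We need two correctors, one for $\xi^2$ and one for $\eta^2$.

Write \eqref{Lb} as
\begin{equation}\label{ode}
I\dot\eta=\frac{[u]-(X\cP(X)-1)}X-\nu\eta-\frac12I'\eta^2.
\end{equation}
In particular, $|\dot\eta|\le C(D+|\xi|+|\eta|)$. By \eqref{mono} we have $\xi(X\cP-1)\ge c\xi^2$. Thus $J_1=I\xi\eta$ satisfies
\begin{equation}\label{J1}
\dot J_1=I\eta^2+\xi\Big(\frac{[u]-(X\cP-1)}X-\nu\eta+\frac12I'\eta^2\Big)\le-c\xi^2+C_1(\eta^2+D^2).
\end{equation}

For the second corrector, let $\varphi=\frac52(1-s^2)$, so that $[\varphi]=1$ and $\varphi=0$ on $\partial B$. Put
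\[
\Gamma=[\theta\varphi]-X^{\frac{\gamma-1}\gamma}=X^{\frac{\gamma-1}\gamma}\Big([T\varphi]\,[T]^{-\frac{\gamma-1}\gamma}-1\Big).
\]
The second expression shows that $|\Gamma|\le C\norm u_{L^2}\le CD$. The first expression and \eqref{theta} give
\[
\dot\Gamma=-[a\nabla\theta\cdot\nabla\varphi]-\frac{\gamma-1}\gamma X^{-1/\gamma}\eta.
\]
Hence $J_2=\Gamma\eta$ satisfies, for some $c_0>0$,
\[
\dot J_2\le-c_0\eta^2+CD(D+|\xi|+|\eta|).
\]

Let $J=J_2+\frac{c_0}{2C_1}J_1$. Young's inequality gives $\dot J\le-c(\xi^2+\eta^2)+CD^2$, and $|J|\le CH$ by \eqref{equiv}. For a small $\varepsilon>0$, the functional $H+\varepsilon J$ lies between $H/2$ and $2H$, and
\[
\frac d{dt}(H+\varepsilon J)\le-c\,\varepsilon(D^2+\xi^2+\eta^2)\le-2\omega(H+\varepsilon J).\qedhere
\]
\end{proof}

For a viscous liquid, this argument does not use the symmetry of the gas.

\begin{proposition}\label{p-stir}
Let $\mu_l>0$. Consider a solution of \eqref{liquid}--\eqref{bc} that is classical up to $t=0$, and whose boundaries and liquid flow are spherically symmetric. The functions $\rho$ and $\vv_g$ need not be symmetric. If the initial values satisfy \eqref{K}, then \eqref{bounds} holds and $E(t)-E_\dagger\le C(E_0-E_\dagger)e^{-2\omega t}$ as long as the solution exists. The constants $C$ and $\omega$ do not depend on $\vv_g$.
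\end{proposition}

\begin{proof}
Let $[\cdot]$ be the average with respect to $\rho\,dx/M$, and take all norms over $B_{R(t)}$. Relations \eqref{alg}, \eqref{Lb}, \eqref{H1} and \eqref{H2} remain valid. The entropy equation in \eqref{gas} becomes $\gamma\gc\rho(\partial_t+\vv_g\cdot\nabla)\theta=\kappa\Delta\theta$. The transport theorem then gives \eqref{phi}, with its last term replaced by
\[
-\frac{\kappa}{\gamma\gc M}\int_{B_R}\phi''(\theta)|\nabla\theta|^2dx.
\]
So the proof of Proposition \ref{p-bounds} applies. Since $\nu\ge c$, it yields $\dot H\le-c(D^2+\eta^2)$. Estimate \eqref{J1} is unchanged, and we conclude as above with the functional $H+\varepsilon J_1$.
\end{proof}

\section{Global nonlinear and exponential asymptotic stability}\label{s-stab}

\subsection{A smoothing estimate}
The labels (L1)--(L4) and (N) refer to Appendix \ref{a-par}.

\begin{lemma}\label{l-smooth}
Let $\tau\in(0,1]$ and $\alpha\in(0,1/2)$. Consider a solution on $[0,t_*)$ whose data satisfy \eqref{K}. For every $t_0\ge0$ and every interval $\mathcal I\subset[t_0+\tau,t_*)$ of length at most one,
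\[
\norm u_{C^{2+2\alpha,1+\alpha}(\overline B\times\mathcal I)}+\norm\xi_{C^3(\mathcal I)}\le C_{\tau,\alpha}\,H(t_0)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=H(t_0)^{1/2}\le C$, and let the constants depend also on $\tau$ and $\alpha$. By Proposition \ref{p-bounds} and \eqref{ode},
\[
\norm U+|b-1|+\norm{\theta-1}_{L^2}+|\dot\eta|\le C_0\delta\qquad\text{for }t>t_0.
\]
We apply the linear estimates on time intervals of length at most two, and each application gives up a time $\tau/8$.

\medskip\noindent\textbf{Step 1: The supremum.}
By \eqref{theta}, the functions $(\pm(\theta-1)-C_0\delta)_+$ are subsolutions that vanish on $\partial B$. So (L1) gives $|\theta-1|\le C\delta$ for $t\ge t'=t_0+\tau/8$. Consequently $u$ and $\psi=\log T$ are bounded by $C\delta$ for $t\ge t'$.

\medskip\noindent\textbf{Step 2: The boundary flux.}
From \eqref{La}, \eqref{af} and $\partial_s\av T=3(T-\av T)/s$ we obtain
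\[
\partial_t\psi=a\,\partial_s^2\psi+a_1\partial_s\psi+f,\qquad a_1=\frac as\Big(\frac{4T}{\av T}-2\Big),\qquad\psi(1,t)=0.
\]
The coefficient $a_1$ contains no derivative of $T$. Hence there is $\Lambda\ge1$ such that $\Lambda^{-1}\le a\le\Lambda$ and $|a_1|\le\Lambda$ for $s\ge1/2$.

Let $0<\ell\le1/(2\Lambda^2)$ and $t_1-\ell^2\ge t'$. On the rectangle $[1-\ell,1]\times[t_1-\ell^2,t_1]$, let $S=\sup|\psi|$ and $L=\sup|f|$, and define
\[
\Psi=\frac{S(t_1-t)}{\ell^2}+L_1\big(2\ell(1-s)-(1-s)^2\big),\qquad L_1=\Lambda\Big(\frac S{\ell^2}+L\Big).
\]
Then $\Psi\ge|\psi|$ on the parabolic boundary, and
\[
\partial_t\Psi-a\,\partial_s^2\Psi-a_1\partial_s\Psi\ge-\frac S{\ell^2}+\frac{2L_1}\Lambda-2\Lambda\ell L_1\ge L.
\]
The maximum principle gives $|\psi|\le\Psi$. Both functions vanish at $(1,t_1)$, so
\[
|\partial_sT(1,t_1)|=|\partial_s\psi(1,t_1)|\le2\ell L_1.
\]
By \eqref{af} and Step 1, it follows that
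\begin{equation}\label{flux}
|f(t_1)|\le\frac{C\delta}\ell+C\ell\sup_{[t_1-\ell^2,t_1]}|f|.
\end{equation}

Let $\varrho(t)=\min\{1,t-t'\}^{1/2}$. For $t'<t''<t_*$, the number $Q=\sup_{[t',t'']}\varrho|f|$ is finite, because the solution is classical for $t>0$. Apply \eqref{flux} with $\ell=\varepsilon\varrho(t_1)$, where $\varepsilon\le1/(2\Lambda^2)$. Since $\varrho\ge\varrho(t_1)/2$ on $[t_1-\ell^2,t_1]$, we get $Q\le C\delta/\varepsilon+2C\varepsilon Q$. Fixing $\varepsilon$ small gives $Q\le C\delta$. Thus $|f|\le C\delta$ for $t\ge t_0+\tau/4$.

\medskip\noindent\textbf{Step 3: Higher regularity.}
We have $\partial_tu-\Div(a\nabla u)=fT$, with $|u|+|fT|\le C\delta$. The first part of (L2) bounds $u$ by $C\delta$ in $C^{2\alpha_0,\alpha_0}$. By \eqref{af}, $a$ is then bounded in the same space, and the second part of (L2) gives $|\nabla u|\le C\delta$. Hence $|\nabla a|\le C$, and
\[
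\partial_tu-a\Delta u=g,\qquad g=\nabla a\cdot\nabla u+fT,\qquad|g|\le C\delta.
\]
By (L3) with $q$ large, $u$ and $\nabla u$ are bounded by $C\delta$ in $C^{2\alpha,\alpha}$. Since $|\dot\eta|\le C\delta$, the same is true of $g$, and $a$ is bounded in $C^{2\alpha,\alpha}$. Now (L4) gives the estimate for $u$. Differentiating \eqref{ode} once gives $|\ddot\eta|\le C\delta$.
\end{proof}

\subsection{Proof of the global well-posedness}
We prove Theorem \ref{t-main}(i). The bounds \eqref{bounds} are already contained in Proposition \ref{p-bounds}.

\medskip\noindent\textbf{Step 1: Smooth data.}
Suppose that $T_0$ is smooth and equals $1$ near $\partial B$. Fix $q>5$ and set
\[
Z_0=L^q(B)\times\mathbb R^2,\qquad Z_1=(W^{2,q}\cap W_0^{1,q})(B)\times\mathbb R^2.
\]
The trace space $Z=\{u\in W^{2-2/q,q}(B):u|_{\partial B}=0\}\times\mathbb R^2$ embeds in $C^1(\overline B)\times\mathbb R^2$. Let $\mathcal O\subset Z$ be the open set where $\min T>0$ and $X>0$. For nonradial $T$, replace $\partial_sT(1,t)$ in \eqref{af} by its mean over $\partial B$.

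Then \eqref{L} takes the form $\dot U+\mathcal A(U)U=\mathcal F(U)$, where $\mathcal A(U)=\operatorname{diag}(-a\Delta,0,0)$ and the first component of $\mathcal F(U)$ is $\nabla a\cdot\nabla u+fT$. The maps $\mathcal A$ and $\mathcal F$ are locally Lipschitz on $\mathcal O$, since they depend smoothly on $U\in C^1(\overline B)\times\mathbb R^2$. By (L3) and (N), there is a unique local solution. It is radial because the problem is invariant under rotations. By the embedding in (L3) and by (L4), it is classical for $t>0$.

Suppose that its maximal existence time $t_*$ is finite. By Proposition \ref{p-bounds} and Lemma \ref{l-smooth}, $U(t)$ stays in a compact subset of $\mathcal O$ as $t\to t_*$. The existence time in (N) is uniform on such a set, so the solution extends beyond $t_*$. Hence $t_*=\infty$.

\medskip\noindent\textbf{Step 2: Admissible data.}
Choose radial functions $T_{0,n}$ as in Step 1, with $\log T_{0,n}$ uniformly bounded and $T_{0,n}\to T_0$ in $L^2$. Let $(T_n,X_n)$ be the solutions with data $(T_{0,n},X_0,\dot X_0)$. Proposition \ref{p-bounds} and Lemma \ref{l-smooth} hold uniformly in $n$, and $\ddot X_n$ is uniformly bounded. Along a subsequence, $T_n\to T$ in $C^{2,1}_{\rm loc}(\overline B\times(0,\infty))$, and $X_n\to X$ in $C^1_{\rm loc}[0,\infty)\cap C^2_{\rm loc}(0,\infty)$. The limit solves \eqref{L} for $t>0$, and $H(t)$ does not exceed the energy $H(0)$ of the datum.

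We check that $T_0$ is attained. Let $\theta_0$ be the potential temperature of the datum. For $\varphi\in C_c^\infty(B)$, equations \eqref{theta} and \eqref{diss} give
\[
\big|[(\theta_n(t)-\theta_n(0))\varphi]\big|\le C\sqrt t\,\norm{\nabla\varphi}_{L^2}.
\]
Thus $\theta(t)\rightharpoonup\theta_0$ weakly in $L^2$ as $t\to0$, and in particular $\Theta(t)\to[\theta_0]$. Now \eqref{H2} and $H(t)\le H(0)$ imply $\liminf_{t\to0}[\log\theta(t)]\ge[\log\theta_0]$. Therefore
\[
c\norm{\theta(t)-\theta_0}_{L^2}^2\le[h(\theta(t)/\theta_0)]=[\theta(t)/\theta_0]-1-[\log\theta(t)]+[\log\theta_0]\longrightarrow0.
\]
By \eqref{alg}, $T(t)\to T_0$ in $L^2$.

\medskip\noindent\textbf{Step 3: Uniqueness.}
Consider two solutions with the same datum, labelled by $i=1,2$. For each of them, use the new time $\hat t=\int_0^td_i$, where $d_i$ is defined in \eqref{Weq} and is bounded above and away from zero. We compare the solutions at equal values of $\hat t$. Put
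\[
Y_i=W_i^{-1/3},\qquad\mathcal W=W_1-W_2,\qquad\Upsilon=\log(\theta_1/\theta_2).
\]
By \eqref{Weq}, $s^2\partial_{\hat t}(Y_1-Y_2)=-\partial_s\Upsilon$. Also $\sgn(Y_1-Y_2)=-\sgn\mathcal W$. The function $\mathcal E=\int_0^1s^2|Y_1-Y_2|\,ds$ is continuous, vanishes at $\hat t=0$, and is locally Lipschitz for $\hat t>0$. For almost every $\hat t$,
\[
\frac{d\mathcal E}{d\hat t}=\int_0^1\sgn(\mathcal W)\,\partial_s\Upsilon\,ds=\lim_{\varepsilon\to0}\int_0^1\tanh(\mathcal W/\varepsilon)\,\partial_s\Upsilon\,ds.
\]
We integrate by parts, using $\mathcal W|_{s=0}=0$ and $\Upsilon\,\partial_s\mathcal W=3s^2(\theta_1-\theta_2)\Upsilon\ge0$. With the formula for $b$ in \eqref{alg}, this gives
\[
\frac{d\mathcal E}{d\hat t}\le\sgn(\Theta_1-\Theta_2)\log\frac{b_1}{b_2}\le(\gamma-1)\Big(\Big|\log\frac{X_1}{X_2}\Big|-\Big|\log\frac{\Theta_1}{\Theta_2}\Big|\Big).
\]

In the time $\hat t$, the pair $(X,\eta)$ solves an ordinary differential equation whose right side is a smooth function of $(X,\eta,\Theta)$. So $\mathcal E_1=|X_1-X_2|+|\eta_1-\eta_2|$ satisfies
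\[
\frac{d\mathcal E_1}{d\hat t}\le C_2\Big(\mathcal E_1+\Big|\log\frac{\Theta_1}{\Theta_2}\Big|\Big).
\]
Hence the derivative of $\mathcal E_1+C_2\mathcal E/(\gamma-1)$ is at most $C\mathcal E_1$, and Gronwall's inequality gives $\mathcal E=\mathcal E_1=0$. Then $d_1=d_2$ as functions of $\hat t$, so the two time changes agree and the solutions coincide. \qed

\medskip
The same proof excludes singularities under acoustic forcing of any amplitude.

\begin{proposition}\label{p-force}
Let $V=\infty$, and replace the constant $p_\infty$ by any real function in $C^1[0,\infty)$. Then \eqref{S} has a unique solution on $[0,\infty)$ for every admissible datum.
\end{proposition}

\begin{proof}
Define the variables of Section \ref{s-mass}, and $H$, using the equilibrium for zero far-field pressure. The forcing adds $-p_\infty(t)/p_\dagger$ to the right side of \eqref{Lb}, and $-p_\infty(t)\dot X/p_\dagger$ to the right side of \eqref{diss}. Here $I=I_\dagger X^{-1/3}$ and $X^{2/3}\le C(1+\Phi(X))$, so
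\[
|\dot X|\le CX^{1/6}H^{1/2}\le C(1+H)^{3/4}.
\]
Thus $H$ and the time integral of the dissipation are bounded on bounded time intervals. On each such interval, the bounds of Proposition \ref{p-bounds} follow as before, and the proof of Lemma \ref{l-smooth} applies with $\delta=1$. In Steps 1 and 3 we add $t$ as a further scalar unknown. In Step 2 we use $H(t)\le H(0)+Ct$.
\end{proof}

\subsection{Proof of the optimal convergence rate}
We prove parts (ii) and (iii) of Theorem \ref{t-main}.

\medskip\noindent\textbf{Step 1: Linearization.}
For radial $u\in H^2\cap H_0^1(B)$ we have $[\Delta u]=3\partial_su(1)$. On such functions define
\[
Au=-\Delta u-(\gamma-1)[\Delta u].
\]
By \eqref{La} and \eqref{ode}, the vector $U$ satisfies $\dot U=\cL U+N$ in $L^2_{\rm rad}(B)\times\mathbb C^2$, where
\[
\cL(u,\xi,\eta)=\big(-\chi Au-(\gamma-1)\eta,\ \eta,\ I_\dagger^{-1}([u]-k\xi-\nu_\dagger\eta)\big).
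\]
The first component of $N$ is
\[
(a-\chi)\Delta u+\nabla a\cdot\nabla u+fu+(\gamma-1)\Big(3\chi(X^{1/3}-1)\partial_su(1)+\frac{\xi\eta}X\Big).
\]
The second component is zero, and the third is $O(\norm U^2)$. Since $|a-\chi|+|\nabla a|\le C(\norm u_{C^1}+|\xi|)$, we obtain
\begin{equation}\label{N}
\norm N\le C\big(\norm u_{C^1}+|\xi|+|\eta|\big)\big(\norm u_{H^2}+|\xi|+|\eta|\big).
\end{equation}
The following proposition is proved in Appendix \ref{a-spec}.

\begin{proposition}\label{p-semi}
The spectrum of $\cL$ is the zero set of $F$. The operator $\cL$ generates an analytic semigroup, and
\[
\norm{e^{t\cL}}\le C(1+t)^{m-1}e^{-\beta t},\qquad t\ge0.
\]
The second component $\xi_L(t)$ of $e^{t\cL}(0,0,1)$ satisfies $\limsup_{t\to\infty}t^{1-m}e^{\beta t}|\xi_L(t)|>0$.
\end{proposition}

\noindent\textbf{Step 2: Improving the rate.}
Let $\delta_0=H(0)^{1/2}\le C$. By Proposition \ref{p-exp},
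\begin{equation}\label{boot}
\norm{U(t)}\le C\delta_0e^{-\omega t},\qquad t\ge0.
\end{equation}
After decreasing $\omega$, we may assume that $\omega<\beta$ and that $2^n\omega\ne\beta$ for all $n$. Lemma \ref{l-smooth}, \eqref{equiv} and \eqref{N} give $\norm{N(t)}\le C\norm{U(t-1)}^2$ for $t\ge1$. Duhamel's formula, started at time $1$, therefore yields
\[
\norm{U(t)}\le C\delta_0\Big(t^{m-1}e^{-\beta t}+\int_1^t(1+t-t')^{m-1}e^{-\beta(t-t')}e^{-2\omega t'}dt'\Big).
\]
If $2\omega<\beta$, then \eqref{boot} holds with $2\omega$ in place of $\omega$, and we repeat the argument. After finitely many repetitions we have $2\omega>\beta$, and then
\begin{equation}\label{sharp}
\norm{U(t)}\le C\delta_0(1+t)^{m-1}e^{-\beta t},\qquad t\ge0.
\end{equation}

\medskip\noindent\textbf{Step 3: The H\"older norms.}
Lemma \ref{l-smooth} with $t_0=t-1$, together with \eqref{sharp}, gives
\[
\norm{u(t)}_{C^{2+2\alpha}}+|\xi|+|\dot X|+|\ddot X|+|\dddot X|\le C\delta_0t^{m-1}e^{-\beta t},\qquad t\ge1.
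\]
For $t\ge1$, the changes of variables \eqref{change} are uniformly bounded in $C^{2+2\alpha}$. Since $\Pi=[T]/X$, it follows that
\[
\norm{\tilde\rho-\rho_\dagger}_{C^{2+2\alpha}}\le C(\norm u_{C^{2+2\alpha}}+|\xi|).
\]
As $R=R_\dagger X^{1/3}$, this proves \eqref{decay}.

\medskip\noindent\textbf{Step 4: Optimality.}
The data in (iii) are $U(0)=(0,0,\varepsilon)$ with $\varepsilon=3\dot R_0/R_\dagger$. Apply (N) at the zero solution. It gives $\tau\in(0,1]$ such that, for all small $\varepsilon$,
\[
\sup_{[0,\tau]}\norm U_Z+\norm U_{L^q(0,\tau;Z_1)}\le C|\varepsilon|.
\]
By \eqref{N}, $\int_0^\tau\norm N\,dt\le C\varepsilon^2$. For $t\ge\tau$, Lemma \ref{l-smooth} and \eqref{sharp} give $\norm{N(t)}\le C\varepsilon^2(1+t)^{2m-2}e^{-2\beta t}$. Thus $\int_0^\infty e^{\beta t}\norm N\,dt\le C\varepsilon^2$. Duhamel's formula, started at time $0$, gives
\[
|\xi(t)-\varepsilon\xi_L(t)|\le C\varepsilon^2(1+t)^{m-1}e^{-\beta t}.
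\]
By Proposition \ref{p-semi}, $\limsup t^{1-m}e^{\beta t}|\xi(t)|\ge c|\varepsilon|-C\varepsilon^2$, which is positive for small $\varepsilon\ne0$. This completes the proof of Theorem \ref{t-main}. \qed

\subsection{Proof of Theorem \ref{t-slow}}
The supremum is at most $e$ by \eqref{diss}. For the lower bound we use a small, dense, cold core. Fix $e_0>0$. For small $\varepsilon>0$, define $s_0$ by $s_0^3\log(1/\varepsilon)=e_0$, and take
\[
X_0=1,\qquad\dot X_0=0,\qquad T_0=\varepsilon\ \text{ for }s<s_0,\qquad T_0=1\ \text{ for }s\ge s_0.
\]
Then $[T_0]\to1$ and $[h(T_0/[T_0])]=\log[T_0]+e_0$. Hence
\[
H(0)\to\frac{\gamma e_0}{\gamma-1}\qquad\text{as }\varepsilon\to0.
\]
Also $p_0=p_\dagger[T_0]$ and $\rho_0=\rho_\dagger[T_0]/T_0$ satisfy the stated restrictions for small $\varepsilon$. Since $e_0$ is arbitrary, it suffices to show that $\liminf_{\varepsilon\to0}H(t_1)\ge\gamma e_0/(\gamma-1)$.

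Fix $\vartheta\in(0,1)$. In the rest of the proof, constants may depend on $e_0$, $t_1$ and $\vartheta$, but not on $\varepsilon$. By Proposition \ref{p-bounds}, the functions $b$, $d$ and $\Theta$ lie between two such constants, and $c\varepsilon\le\theta\le C$. Let $Y=W^{-1/3}$, so that $Y(s,0)=(b(0)\varepsilon)^{-1/3}/s$ for $s\le s_0$. Integrating \eqref{Weq} over $(\vartheta s_0,s_0)\times(0,t_1)$ gives
\[
\int_{\vartheta s_0}^{s_0}s^2Y(s,t_1)\,ds\ge cs_0^2\varepsilon^{-1/3}-C\log(1/\varepsilon)\ge\tfrac12cs_0^2\varepsilon^{-1/3}
\]
for small $\varepsilon$. Since $Y$ decreases in $s$, we obtain $Y(\vartheta s_0,t_1)\ge c\varepsilon^{-1/3}/s_0$. Equivalently, the mean of $\theta(\cdot,t_1)$ over $B_{\vartheta s_0}$ is at most $C\varepsilon$.

We now use \eqref{H1}, the identity $T/[T]=\theta/\Theta$, and Jensen's inequality on $B_{\vartheta s_0}$. They give
\[
H(t_1)\ge\frac\gamma{\gamma-1}[h(\theta/\Theta)]\ge\frac\gamma{\gamma-1}(\vartheta s_0)^3\big(\log(1/\varepsilon)-C\big)\longrightarrow\frac{\gamma\vartheta^3e_0}{\gamma-1}.
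\]
Letting $\vartheta\to1$ finishes the proof. \qed

\appendix
\section{Linear parabolic estimates and local well-posedness}\label{a-par}

Let $Q=B\times(t_1,t_2)$ and $Q'=B\times(t_1+\tau,t_2)$, where $0<\tau<t_2-t_1\le2$. Assume that $\Lambda^{-1}\le a\le\Lambda$ and that $w=0$ on $\partial B\times(t_1,t_2)$. The constants below depend only on $\Lambda$, $\tau$, the exponents, and the H\"older norm of $a$ whenever H\"older continuity is assumed. These estimates are classical; see \cite[Chapters II--IV]{LSU} and \cite[Chapters IV, VI, VII]{Li}.

\begin{itemize}
\item[(L1)] If $w\ge0$ and $\partial_tw\le\Div(a\nabla w)$ weakly, then $\norm w_{L^\infty(Q')}\le C\norm w_{L^2(Q)}$.

\item[(L2)] There is $\alpha_0=\alpha_0(\Lambda)\in(0,1/2)$ such that bounded weak solutions of $\partial_tw-\Div(a\nabla w)=g$ satisfy
\[
\norm w_{C^{2\alpha_0,\alpha_0}(Q')}\le C\big(\norm w_{L^\infty(Q)}+\norm g_{L^\infty(Q)}\big).
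\]
If $a$ is H\"older continuous on $\overline Q$, the same bound holds for $\norm{\nabla w}_{L^\infty(Q')}$.

\item[(L3)] Let $5<q<\infty$ and let $a$ be H\"older continuous. If $w\in W^{2,1}_q(Q)$ and $\partial_tw-a\Delta w=g$, then
\[
\norm w_{W_q^{2,1}(Q')}\le C\big(\norm w_{L^\infty(Q)}+\norm g_{L^q(Q)}\big).
\]
The $W^{2,1}_q$ norm controls $w$ and $\nabla w$ in $C^{2\alpha,\alpha}$ for $2\alpha<1-5/q$. For positive $a\in C(\overline B)$, the Dirichlet operator $-a\Delta$ on $L^q(B)$ has maximal $L^q$-regularity on bounded time intervals.

\item[(L4)] If, in the equation of (L3), $a,g\in C^{2\alpha,\alpha}(\overline Q)$ with $0<\alpha<1/2$, then $w\in C^{2+2\alpha,1+\alpha}(\overline{Q'})$, with norm at most $C(\norm w_{L^\infty(Q)}+\norm g_{C^{2\alpha,\alpha}(Q)})$.
\end{itemize}

We also use the following local existence theorem \cite[Theorem 5.1.1]{PS}.

\begin{itemize}
\item[(N)] Let $Z_1\hookrightarrow Z_0$ be densely embedded Banach spaces, let $1<q<\infty$, and let $\mathcal O$ be open in $Z=(Z_0,Z_1)_{1-1/q,q}$. Let $\mathcal A:\mathcal O\to\mathcal B(Z_1,Z_0)$ and $\mathcal F:\mathcal O\to Z_0$ be locally Lipschitz. Suppose that $U_0\in\mathcal O$ and that $\mathcal A(U_0)$ has maximal $L^q$-regularity. Then there is $\tau>0$ such that, for every initial value in a neighborhood of $U_0$, the equation $\dot U+\mathcal A(U)U=\mathcal F(U)$ has a unique solution
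\[
U\in W^{1,q}(0,\tau;Z_0)\cap L^q(0,\tau;Z_1)\cap C([0,\tau];\mathcal O).
\]
In these norms, the solution depends Lipschitz continuously on the initial value.
\end{itemize}

\section{The spectrum analysis}\label{a-spec}

We equip the complex space $L^2_{\rm rad}(B)$ with the equivalent inner product
\[
(u,v)_*=[u\bar v]-\frac{\gamma-1}\gamma[u][\bar v].
\]
Note that $[u]=\gamma(u,1)_*$. The equation $Au=g$ is equivalent to
\begin{equation}\label{Ainv}
-\Delta u=g-\frac{\gamma-1}\gamma[g],
\end{equation}
and $(Au,v)_*=[\nabla u\cdot\nabla\bar v]$ for radial $v\in H_0^1$. Hence $A$ is positive and self-adjoint, has compact resolvent, and has form domain $H^1_{0,\rm rad}$.

An eigenfunction of $A$ with mean zero would, by \eqref{Ainv}, be a radial Dirichlet eigenfunction of $-\Delta$. This is impossible, because $[\sin(j\pi s)/s]=3(-1)^{j+1}/(j\pi)\ne0$. So every eigenfunction has nonzero mean, and the eigenvalues $0<\zeta_1<\zeta_2<\cdots$ are simple. Let $e_j$ be orthonormal eigenfunctions and put $c_j=\gamma(\gamma-1)|(1,e_j)_*|^2$. Since $(1,1)_*=1/\gamma$ and $1\notin H_0^1$,
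\begin{equation}\label{cj}
c_j>0,\qquad\sum_jc_j=\gamma-1,\qquad\sum_jc_j\zeta_j=\infty.
\end{equation}
The numbers $\zeta_j$ and $c_j$ depend only on $\gamma$.

\begin{lemma}\label{l-F}
As meromorphic functions of $w$,
\[
\frac\gamma{G(w)}-1=(\gamma-1)\,w\,[(w+A)^{-1}1]=\sum_j\frac{c_jw}{w+\zeta_j}.
\]
Consequently $\pi^2<\zeta_1<4\pi^2$, and
\begin{equation}\label{Fsum}
F(\lambda)=I_\dagger\lambda^2+\nu_\dagger\lambda+k+\sum_j\frac{c_j\lambda}{\lambda+\chi\zeta_j}.
\end{equation}
\end{lemma}

\begin{proof}
The second equality is the eigenfunction expansion. For the first, it suffices to take $w>0$. By \eqref{Ainv}, $v=(w+A)^{-1}1$ solves $wv-\Delta v=c_*$, where $\gamma c_*=1+(\gamma-1)w[v]$. Therefore
\[
wv=c_*\Big(1-\frac{\sinh(\sqrt w\,s)}{s\sinh\sqrt w}\Big),\qquad(\gamma-1)w[v]=c_*(\gamma-G(w)).
\]
These relations give $c_*=1/G(w)$, and the first equality follows.

In particular, the zeros of $G$ are the points $-\zeta_j$. By the series in \eqref{F}, $G$ is positive on $(-\pi^2,0]$ and takes every real value on $(-4\pi^2,-\pi^2)$. This gives the bounds on $\zeta_1$.
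\end{proof}

\begin{proof}[Proof of Theorem \ref{t-spec}]
We have $F(0)=k>0$. If $\Re\lambda\ge0$ and $\lambda\ne0$, then \eqref{Fsum} gives $\Re(F(\lambda)/\lambda)>0$. So all zeros have negative real part.

Let $F_n$ be obtained by keeping the first $n$ terms of the series in \eqref{Fsum}. It has $n+2$ zeros, counted with multiplicity. It changes sign in each of the $n$ intervals
\[
(-\chi\zeta_1,0),\quad(-\chi\zeta_2,-\chi\zeta_1),\quad\dots,\quad(-\chi\zeta_n,-\chi\zeta_{n-1}).
\]
Hence $F_n$ has at most two nonreal zeros, and at most three zeros in any disc that contains no pole. By Hurwitz's theorem, $F$ has at most two nonreal zeros, and no zero of multiplicity greater than three. The function $F$ itself changes sign in $(-\chi\zeta_1,0)$. Its zeros have no finite accumulation point, so the maximum defining $\beta$ exists, and $0<\beta<\chi\zeta_1<4\pi^2\chi$.

Now let $p_\infty=0$ and $V\to0$. Then
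\[
R_\dagger^2\to\frac{3\gR T_cM}{8\pi(\sigma+\bar\sigma)},\qquad
\chi=\frac{4\pi\kappa R_\dagger}{3\gamma\gc M}\to\frac\kappa{\gamma\gc}\sqrt{\frac{2\pi\gR T_c}{3(\sigma+\bar\sigma)M}},
\]
while $I_\dagger\to0$, $\nu_\dagger\to0$ and $k\to2/3$. Let $F_V(w)=F(\chi w)$ and $F_0(w)=\gamma/G(w)-1/3$. The difference $F_V-F_0$ is a polynomial that tends to zero locally uniformly.

By Lemma \ref{l-F}, $\Im F_0(w)$ has the sign of $\Im w$, and $F_0'>0$ on $[-\pi^2,\infty)$. Moreover $F_0(-\pi^2)=-1/3$ and $F_0(0)=2/3$. Thus $-\zeta_*$ is the only zero of $F_0$ with $\Re w\ge-\pi^2$, and it is simple.

We claim that the zeros of $F_V$ with $\Re w\ge-\pi^2$ stay bounded as $V\to0$. Otherwise there is a sequence of such zeros with $|\Im w|\to\infty$. For a nonreal zero, the equations $\Im(F_V(w)/w)=0$ and $\Im F_V(w)=0$ give
\begin{gather*}
I_\dagger\chi^2=\frac k{|w|^2}+\sum_j\frac{c_j}{|w+\zeta_j|^2}\le\frac\gamma{(\Im w)^2},\\
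\sum_j\frac{c_j\zeta_j}{|w+\zeta_j|^2}=-2I_\dagger\chi^2\Re w-\nu_\dagger\chi\le2\pi^2I_\dagger\chi^2.
\end{gather*}
Hence $\sum_jc_j\zeta_j(\Im w)^2/|w+\zeta_j|^2\le2\pi^2\gamma$. By Fatou's lemma, $\sum_jc_j\zeta_j<\infty$, which contradicts \eqref{cj}. This proves the claim.

Rouch\'e's theorem, applied on a large rectangle with left side on $\Re w=-\pi^2$, now shows that for small $V$ the function $F_V$ has exactly one zero with $\Re w\ge-\pi^2$. This zero is simple and tends to $-\zeta_*$. Therefore $m=1$ and $\beta/\chi\to\zeta_*$, which proves \eqref{thin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-semi}]
The operator $\cL$ is a bounded perturbation of $\operatorname{diag}(-\chi A,0,0)$. It therefore generates an analytic semigroup and has compact resolvent.

No point $-\chi\zeta_j$ is an eigenvalue of $\cL$. Indeed, testing the first component of the eigenvalue equation with $e_j$ gives $\eta=0$. The other two components then give $\xi=0$ and $[u]=0$. Since $u$ is a multiple of $e_j$, it vanishes.

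For any other $\lambda$, put $\mathcal R=(\lambda+\chi A)^{-1}$. By Lemma \ref{l-F}, the equation $(\lambda-\cL)(u,\xi,\eta)=(g_1,g_2,g_3)$ is equivalent to
\begin{gather*}
\eta=\lambda\xi-g_2,\qquad u=\mathcal R\big(g_1-(\gamma-1)\eta\big),\\
F(\lambda)\xi=[\mathcal Rg_1]+\big(I_\dagger\lambda+\nu_\dagger+(\gamma-1)[\mathcal R1]\big)g_2+I_\dagger g_3.
\end{gather*}
So the spectrum of $\cL$ is the zero set of $F$, and the order of each pole of the resolvent equals the multiplicity of the zero.

Let $\mathcal Q$ be the finite-rank spectral projection for the eigenvalues with real part $-\beta$. For an analytic semigroup, the growth bound equals the spectral bound \cite[Section 2.3]{Lu}. Hence $\norm{e^{t\cL}(1-\mathcal Q)}\le Ce^{-\beta't}$ for some $\beta'>\beta$. On the range of $\mathcal Q$, the Jordan blocks of $\cL$ have size at most $m$. This proves the semigroup estimate.

Finally, the second component of $(\lambda-\cL)^{-1}(0,0,1)$ is $I_\dagger/F(\lambda)$. Therefore
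\[
\xi_L(t)=\sum_{\Re\lambda=-\beta}\operatorname{Res}_\lambda\frac{I_\dagger e^{\lambda t}}{F(\lambda)}+O(e^{-\beta't})=t^{m-1}e^{-\beta t}\big(\Xi(t)+o(1)\big),
\]
where $\Xi$ is a nonzero trigonometric polynomial. Since $\limsup_{t\to\infty}|\Xi(t)|>0$, the proof is complete.
\end{proof}

\end{document}
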